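\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\wA}{\widetilde A}
\newcommand{\wB}{\widetilde B}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\dist}{dist}

\title{The imaginary part of the scattering Green function at one frequency: global uniqueness and optimal stability}
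\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Correlations of randomly excited waves give access to the imaginary part of the outgoing Green function. We prove that this imaginary part, known at one frequency on the boundary of a bounded open set in $\R^d$, $d\ge2$, determines every real bounded potential supported in the set. No closeness to a reference potential, no spectral condition and no boundary regularity is required. Any two frequencies determine both coefficients of the acoustic equation. We also prove logarithmic stability in all these dimensions. For $d\ge3$ and potentials bounded in $H^m$, $m>d/2$, the modulus of continuity of the inverse map in $L^2$ is exactly of order $(\ln\ln\eps^{-1}/\ln\eps^{-1})^m$. The proofs rest on the fact that the data fix the scattering matrix up to an operator of bounded rank.
\end{abstract}

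\section{Introduction}

In passive imaging a medium is probed by waves whose sources are random and uncontrolled. If the energy of these waves is equipartitioned, their cross correlation at two receivers is proportional, in the frequency domain, to the imaginary part of the Green function; see, e.g., \cite{GP,Gizon}. In helioseismology and ocean acoustics one is thus led to recover the density $\rho$ and the compressibility $\kappa$ in
\begin{equation}\label{acoustic}
 \nabla\cdot\bigl(\tfrac1\rho\nabla p\bigr)+\omega^2\kappa p=f,\qquad x\in\R^d,\ d\ge2,
\end{equation}
from such data on a surface enclosing the inhomogeneity. A change of the unknown reduces this to the recovery of the potential $v$ in
\begin{equation}\label{schr}
 L_v\psi:=(-\Delta+v-k^2)\psi=0,\qquad x\in\R^d,\ k>0,
\end{equation}
from the imaginary part of the outgoing Green function $G_v^+$. This is the fixed energy form of the inverse spectral problem of Gelfand, Krein and Levitan; see \cite{Ber,Nov25}. When $G^+_v$ itself is given, uniqueness is classical \cite{Nov88,Bukh}.

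Agaltsov, Hohage and Novikov \cite{AHN1} found algebraic identities between $\Re G_v^+$ and $\Im G_v^+$ on the boundary of a $C^{2,1}$ domain $\Omega$, and deduced \emph{local} uniqueness. Their theorem applies to real potentials near a reference potential $v_0$, under two spectral hypotheses. The real part of the single layer operator of $v_0$ must be injective, and distinct eigenvalues of an associated normal operator must have distinct imaginary parts. For the Helmholtz equation they also treated sufficiently low frequencies.

Global results have since been obtained for other measurement geometries. Two concentric spheres suffice for spherically symmetric potentials \cite{AHN2}. Novikov \cite{Nov25} proved uniqueness in $\R^3$ from data on a piece of a plane, or of a closed analytic surface that does not enclose the scatterer. M\"uller and Hohage \cite{MH} proved uniqueness and local stability in $\R^3$ from data on two nested surfaces. These works allow absorption, which we do not. As far as we know, global uniqueness from one enclosing surface, which is the problem posed in \cite{AHN1}, has remained open. We prove it here, together with stability estimates of the kind asked for at the end of \cite{AHN1}.

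Our starting point is the observation of \cite{AHN1} that $\Im G_v^+$ determines the square of a self-adjoint operator with finitely many negative eigenvalues. Rather than identify the correct square root, we use only that two such roots differ by an operator of finite rank. It then has to be shown that two distinct potentials cannot have scattering matrices differing by finite rank. The linear prototype of this statement is Luecking's theorem on Toeplitz operators \cite{Lue}, extended to harmonic functions and to the Helmholtz equation in \cite{AR,Roz}. For $d\ge3$, the statement for Dirichlet-to-Neumann maps was proved by Alberti, Sanna and Santacesaria \cite[Theorem D]{ASS}; see also Ramm's property C with constraints \cite{Ramm}. We need the planar case, which \cite{ASS} leaves open, and a quantitative form in every dimension.

Logarithmic stability for scattering data with phase goes back to \cite{Ste,HH}, and Novikov \cite{Nov11} obtained exponents that grow with the smoothness for the Dirichlet-to-Neumann map. Exponential instability was shown in \cite{Man,Isa}. Optimal rates for phaseless data are the subject of the recent preprint \cite{Phaseless}. For $d\ge3$ we find matching upper and lower bounds for the passive problem. The new tool here is an almost orthogonality estimate (Lemma \ref{lem:ortho}), which removes the finite rank ambiguity without loss in the exponent.

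The results are stated in Section \ref{sec:main}. Section \ref{sec:map} contains estimates for the resolvent, and Section \ref{sec:rank} the reduction to bounded rank. Uniqueness and stability are derived in Section \ref{sec:high} for $d\ge3$ and in Section \ref{sec:plane} for $d=2$. Optimality is proved in Section \ref{sec:opt}, and we close with some conclusions.

\section{Main results}\label{sec:main}

Throughout, $d\ge2$ and $k>0$ are arbitrary, and we assume that
\begin{gather}
 \text{$\Omega$ is a nonempty bounded open subset of $\R^d$,}\label{dom}\\
 v\in L^\infty(\R^d,\R),\qquad v=0\ \text{ a.e. on }\R^d\setminus\Omega.\label{pot}
\end{gather}
A function is called radiating if $(\partial_{|x|}-ik)u=o(|x|^{(1-d)/2})$ as $|x|\to\infty$. The Green function $G_v^+(\cdot,y)$ is the radiating solution of $L_vG_v^+(\cdot,y)=\delta_y$. It is symmetric, and we write $R_v^+$ for the operator with kernel $G_v^+$. Let
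\[
 c_0=(8\pi)^{-1/2}(k/2\pi)^{(d-2)/2},
\]
and for $\theta\in S^{d-1}$ let $\psi_v^+(\cdot,\theta)$ be the solution of \eqref{schr} for which $\psi_v^+(x,\theta)-c_0e^{ik\theta\cdot x}$ is radiating. We use the classical formula
\begin{equation}\label{stone}
 \Im G_v^+(x,y)=\int_{S^{d-1}}\psi_v^+(x,\theta)\overline{\psi_v^+(y,\theta)}\,ds(\theta),
\end{equation}
see \cite[(2.26)]{Mel} or \cite[Section 4.2]{AHN1}. In particular, $\Im G_v^+$ is continuous on $\R^d\times\R^d$.

\begin{problem}\label{prob}
Given $\Im G_v^+$ on $\partial\Omega\times\partial\Omega$ for one value of $k$, find $v$.
\end{problem}

\paragraph*{Notation.}
We write $\cV_M$ for the set of $v$ satisfying \eqref{pot} and $\|v\|_\infty\le M$. For $m>0$, $\cV_M^m$ is the set of $v\in\cV_M$ with $\|v\|_{H^m(\R^d)}\le M$. We put
\[
 \cD(v_1,v_2)=\max_{\partial\Omega\times\partial\Omega}\bigl|\Im G_{v_1}^+-\Im G_{v_2}^+\bigr|,
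 \qquad
 \ell(\eps)=\frac{\ln(1/\eps)}{\ln\ln(1/\eps)}\quad(0<\eps<e^{-e}).
\]
The ball of radius $t$ about the origin is $B_t$. We fix $R\ge4$ with $\overline\Omega\subset B_R$ and set $B=B_{2R}$. The $L^2$ product $\langle\cdot,\cdot\rangle$ is linear in its first argument and also denotes Sobolev dualities. The Fourier transform is $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, and $\|f\|_{H^s}=\|(1-\Delta)^{s/2}f\|_2$. Positive constants $C,c$ may change from line to line. They depend only on $\Omega$, $k$, $M$ and, where it occurs, $m$.

\subsection{What $\Im G_v^+$ determines directly}

For $g\in L^2(S^{d-1})$ let
\[
 \cH_vg=\int_{S^{d-1}}\psi_v^+(\cdot,\theta)g(\theta)\,ds(\theta).
\]
Up to constant and unitary factors, $\cH_{v_2}^*(v_1-v_2)\cH_{v_1}$ is the difference of the scattering matrices of $v_1$ and $v_2$.

\begin{theorem}\label{thm:rank}
There are an integer $n\ge1$ and a constant $C$, depending only on $\Omega,k,M$, with the following property. If $v_1,v_2\in\cV_M$ and $\cD(v_1,v_2)\le\eps$ for some $\eps\in(0,1]$, then there is an operator $P$ of rank at most $n$ in $L^2(S^{d-1})$ such that
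\[
 \|\cH_{v_2}^*(v_1-v_2)\cH_{v_1}-P\|\le C\eps^{1/8}.
\]
\end{theorem}

Theorem \ref{thm:rank} is proved in Section \ref{sec:rankproof}.

\subsection{Identifiability of $v$}

Our main result solves Problem \ref{prob} as far as uniqueness is concerned.

\begin{theorem}\label{thm:unique}
Let $d\ge2$ and $k>0$, let $\Omega$ satisfy \eqref{dom}, and let $v_1,v_2$ satisfy \eqref{pot}. If $\Im G_{v_1}^+=\Im G_{v_2}^+$ on $\partial\Omega\times\partial\Omega$, then $v_1=v_2$.
\end{theorem}

Theorem \ref{thm:unique} is proved in Sections \ref{sec:high} and \ref{sec:plane}. On an analytic boundary, such as a sphere, any open piece suffices.

\begin{corollary}
Suppose in addition that $\partial\Omega$ is a connected real-analytic hypersurface and that $v_1,v_2$ have compact support in $\Omega$. If $\Im G_{v_1}^+=\Im G_{v_2}^+$ on $\Gamma\times\Gamma$ for a nonempty relatively open set $\Gamma\subset\partial\Omega$, then $v_1=v_2$.
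\end{corollary}

\begin{proof}
Near $\partial\Omega$ both functions solve the Helmholtz equation in each variable, so they are real-analytic in each variable. The equality therefore extends to $\partial\Omega\times\Gamma$, and then to $\partial\Omega\times\partial\Omega$.
\end{proof}

\subsection{Stability}

\begin{theorem}\label{thm:stab}
Let $m,M>0$, let $v_1,v_2\in\cV_M^m$, and let $\cD(v_1,v_2)\le\eps$ with $0<\eps<e^{-e}$.
\begin{enumerate}
\item For every $d\ge2$ there are $C,\alpha>0$, depending only on $\Omega,k,M,m$, such that
\[
 \|v_1-v_2\|_2\le C\ell(\eps)^{-\alpha}.
\]
\item If $d\ge3$ and $m>d/2$, one can take $\alpha=m$.
\end{enumerate}
\end{theorem}

The second estimate cannot be improved, neither in the exponent nor by removing the iterated logarithm.

\begin{theorem}\label{thm:opt}
Let $d\ge2$, $m>d/2$ and $M>0$. There is $c>0$ such that for every sufficiently small $\eps>0$ there exist smooth $v_1,v_2\in\cV_M^m$ with
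\[
 \cD(v_1,v_2)\le\eps,\qquad \|v_1-v_2\|_2\ge c\,\ell(\eps)^{-m}.
\]
\end{theorem}

Theorem \ref{thm:stab} is proved in Sections \ref{sec:high} and \ref{sec:plane}, and Theorem \ref{thm:opt} in Section \ref{sec:opt}.

\begin{remark}
By \eqref{stone} and Lemma \ref{lem:res} below, $E=\Im G_{v_1}^+-\Im G_{v_2}^+$ has Lipschitz constant at most $C$ on $B\times B$. If $\Omega$ is a Lipschitz domain, this gives $\cD(v_1,v_2)\le C\|E\|_{L^2(\partial\Omega\times\partial\Omega)}^{1/d}$. Both theorems then hold with this $L^2$ norm in place of $\cD$.
\end{remark}

\subsection{Identifiability of $\rho$ and $\kappa$}

For \eqref{acoustic} we assume, with known constants $\rho_c,\kappa_c>0$, that
\begin{equation}\label{rhokappa}
 \rho\in W^{2,\infty}(\R^d,\R),\quad \rho>0,\quad \kappa\in L^\infty(\R^d,\R),\quad
 (\rho,\kappa)=(\rho_c,\kappa_c)\ \text{ outside }\Omega .
\end{equation}
Let $P_{\rho,\kappa}(\cdot,y,\omega)$ be the solution of \eqref{acoustic} with $f=-\delta_y$ that is radiating for $k=\omega\sqrt{\rho_c\kappa_c}$.

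\begin{theorem}
Let $(\rho_1,\kappa_1)$ and $(\rho_2,\kappa_2)$ satisfy \eqref{rhokappa}. Suppose that
\[
 \Im P_{\rho_1,\kappa_1}(\cdot,\cdot,\omega)=\Im P_{\rho_2,\kappa_2}(\cdot,\cdot,\omega)\quad\text{on }\partial\Omega\times\partial\Omega
\]
for two distinct values of $\omega>0$. Then $\rho_1=\rho_2$ and $\kappa_1=\kappa_2$. If $\rho_1=\rho_2$ is known, one value of $\omega$ suffices.
\end{theorem}

\begin{proof}
We use the same reduction as \cite{AHN1}. Put $a_j=\rho_j^{-1/2}$ and
\[
 v_j=a_j^{-1}\Delta a_j+\omega^2(\rho_c\kappa_c-\rho_j\kappa_j).
\]
The derivatives of a Sobolev function vanish a.e.\ on its level sets, so $v_j$ satisfies \eqref{pot}. Moreover $a_j(x)a_j(y)P_{\rho_j,\kappa_j}(x,y,\omega)=G_{v_j}^+(x,y)$. Theorem \ref{thm:unique} gives $v_1=v_2$ at each of the given frequencies, which proves the last assertion.

With two frequencies we get $\rho_1\kappa_1=\rho_2\kappa_2$ and $a_2\Delta a_1=a_1\Delta a_2$. The latter says that the compactly supported function $u=a_1/a_2-1$ solves $\nabla\cdot(a_2^2\nabla u)=0$. Testing with $u$ yields $u=0$.
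\end{proof}

\section{Mapping properties of the resolvent}\label{sec:map}

Recall that $R_0^+$ maps $H^s_{\rm comp}$ to $H^{s+2}_{\rm loc}$, and $L^p_{\rm comp}$ to $W^{2,p}_{\rm loc}$ for $1<p<\infty$. Recall also that under \eqref{pot} a radiating solution of $L_vu=0$ in $\R^d$ vanishes, by Rellich's lemma and unique continuation; see, e.g., \cite[Chapter 8]{CK}.

\begin{lemma}\label{lem:res}
The following hold uniformly for $v\in\cV_M$.
\begin{enumerate}
\item The operator $I+R_0^+v$ is invertible in $L^2(B_R)$ and in $L^2(B)$, and its inverse has norm at most $C$.
\item If $s\in\{0,1,2\}$ and $f$ is supported in $\overline{B_R}$, then $\|R_v^+f\|_{H^s(B)}\le C\|f\|_{H^{s-2}}$.
\item The functions $\psi_v^+(\cdot,\theta)$, $\theta\in S^{d-1}$, are bounded in $H^2(B)\cap C^1(\overline B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Fredholm alternative, the first statement follows from a uniform lower bound for $I+R_0^+v$. If there is none, then $u_j+R_0^+(v_ju_j)\to0$ for some $v_j\in\cV_M$ and unit vectors $u_j$. Since $R_0^+$ is compact, along a subsequence $u_j\to u$ in $L^2$ and $v_j\to v\in\cV_M$ weakly-$*$. Then $u=-R_0^+(vu)$ extends to a nonzero radiating solution of $L_vu=0$, which is impossible.

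The second statement follows from $R_v^+=(I+R_0^+v)^{-1}R_0^+=R_0^+-R_0^+vR_v^+$. For the third, the equation $\psi_v^+=c_0e^{ik\theta\cdot x}-R_0^+(v\psi_v^+)$ gives a bound in $L^2(B)$. Finitely many applications of the Sobolev embedding improve it to a bound in $W^{2,p}(B)$ with $p>d$.
\end{proof}

By \eqref{stone}, the symmetry of $G_v^+$ and density,
\begin{equation}\label{stone2}
 \langle R_v^+f,\mu\rangle-\langle f,R_v^+\mu\rangle=2i\langle\cH_v^*f,\cH_v^*\mu\rangle
\end{equation}
for all $f,\mu\in H^{-1}(\R^d)$ supported in $\overline\Omega$. Let $X$ be the Hilbert space of those $\mu\in H^{-1}(\R^d)$ that are supported in $\partial\Omega$. In the next two proofs, $\chi\in C_c^\infty(B)$ is a real function equal to $1$ near $\overline\Omega$.

\begin{lemma}\label{lem:trace}
If $v_1,v_2\in\cV_M$ and $\cD(v_1,v_2)\le\eps$ with $\eps>0$, then
\[
 |\langle(\cH_{v_1}\cH_{v_1}^*-\cH_{v_2}\cH_{v_2}^*)\mu,\mu'\rangle|\le C\eps^{1/4}\|\mu\|_X\|\mu'\|_X,\qquad \mu,\mu'\in X.
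\]
\end{lemma}

\begin{proof}
Let $f\in H^2(B)$ be continuous, with $|f|\le t$ on $\partial\Omega$ for some $t>0$. We claim that
\begin{equation}\label{trunc}
 |\langle f,\mu\rangle|\le Ct^{1/2}\|f\|_{H^2(B)}^{1/2}\|\mu\|_X .
\end{equation}
We may take $f$ real. Put $F=\chi f$ and $F_t=\max(-2t,\min(F,2t))$. Since $F=F_t$ near $\partial\Omega$, we have $\langle f,\mu\rangle=\langle F_t,\mu\rangle$. The claim now follows from
\[
 \|F_t\|_{H^1}^2\le\int(\nabla F_t\cdot\nabla F+F_tF)\,dx=\int F_t\,(F-\Delta F)\,dx\le Ct\|f\|_{H^2(B)}.
\]

The function $e=(\cH_{v_1}\cH_{v_1}^*-\cH_{v_2}\cH_{v_2}^*)\mu$ is continuous, and $\|e\|_{H^2(B)}\le C\|\mu\|_X$ by Lemma \ref{lem:res}. For $x\in\partial\Omega$, apply \eqref{trunc} to $f=\Im G_{v_1}^+(x,\cdot)-\Im G_{v_2}^+(x,\cdot)$. This gives $|e(x)|\le C\eps^{1/2}\|\mu\|_X$. A second application of \eqref{trunc}, to $e$ and $\mu'$, finishes the proof.
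\end{proof}

\begin{lemma}\label{lem:garding}
There is a closed subspace $X_0\subset X$ of finite codimension $r$ such that $\Re\langle R_v^+\mu,\mu\rangle\ge0$ for all $\mu\in X_0$ and all $v\in\cV_M$.
\end{lemma}

\begin{proof}
For $u=R_v^+\mu$ we have
\[
 (1-\Delta)(\chi u)=\mu+f,\qquad f=(1+k^2-v)\chi u-2\nabla\chi\cdot\nabla u-u\Delta\chi .
\]
Near the support of $\nabla\chi$ the function $u$ solves the Helmholtz equation. Interior regularity and Lemma \ref{lem:res} give $\|f\|_2\le C\|u\|_{L^2(B)}\le C\|\mu\|_{H^{-2}}$. Hence
\[
 \Re\langle u,\mu\rangle=\Re\langle(1-\Delta)^{-1}(\mu+f),\mu\rangle\ge\|\mu\|_{H^{-1}}^2-C\|\mu\|_{H^{-2}}^2 .
\]
The embedding $X\subset H^{-2}(\R^d)$ is compact, so the right-hand side is nonnegative on a closed subspace of finite codimension.
\end{proof}

\section{Reduction to an ambiguity of bounded rank}\label{sec:rank}

From now on $v_1,v_2\in\cV_M$, $q=v_1-v_2$ and $\cD(v_1,v_2)\le\eps$. The subscript $v_j$ is abbreviated to $j$.

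\subsection{Proof of Theorem \ref{thm:rank}}\label{sec:rankproof}

Let $U$ be the unbounded component of $\R^d\setminus\overline\Omega$. Then $\partial U\subset\partial\Omega$. For $g\in L^2(S^{d-1})$ let $w_g$ be the total field of the sound-soft obstacle $\R^d\setminus U$ with incident wave $\cH_0g$, extended by zero. That is,
\[
 \chi w_g\in H^1_0(U)\ \text{ for all }\chi\in C_c^\infty(\R^d),\qquad L_0w_g=0\ \text{ in }U,\qquad w_g-\cH_0g\ \text{ is radiating}.
\]
This problem is well posed without any regularity of $\partial U$. Indeed, its variational form, with the exterior Dirichlet-to-Neumann map on $\partial B$, is coercive plus compact on the closure of $C_c^\infty(U)|_B$ in $H^1(B)$. Uniqueness follows from Rellich's lemma and the connectedness of $U$. Thus
\[
 \cM g:=-L_0w_g
\]
defines a bounded operator $\cM\colon L^2(S^{d-1})\to X$, which does not depend on $v$.

Let $v\in\cV_M$. Since $vw_g=0$, the radiating function $\cH_vg-w_g$ satisfies $L_v(\cH_vg-w_g)=\cM g$. Therefore
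\begin{equation}\label{RM}
 R_v^+\cM g=\cH_vg-w_g,\qquad\text{and in particular}\qquad R_v^+\cM g=\cH_vg\ \text{ in }\Omega .
\end{equation}
Locally $w_g$ is an $H^1$ limit of functions in $C_c^\infty(U)$, so $\langle w_g,\cM h\rangle=0$ for all $g,h$. Consequently
\[
 Z_v:=\cM^*R_v^+\cM=\cM^*\cH_v .
\]
This operator plays the role of $\widetilde{\mathcal G}_v$ in \cite{AHN1}. It is compact because $\cH_v$ is bounded into $H^2(B)$. Write $Z_v=\wA_v+i\wB_v$ with self-adjoint $\wA_v,\wB_v$. By \eqref{stone2},
\begin{equation}\label{Btilde}
 \wB_v=\cM^*\cH_v\cH_v^*\cM=Z_vZ_v^* .
\end{equation}
Hence $S_v=I+2iZ_v$ satisfies $S_vS_v^*=I$. Being Fredholm of index zero, $S_v$ is unitary. So $Z_v$ is normal, $\|Z_v\|\le1$, and \eqref{Btilde} becomes
\begin{equation}\label{AHNid}
 \wA_v^2=\wB_v-\wB_v^2 .
\end{equation}
This is the identity of \cite{AHN1}, here obtained with no hypothesis on $\partial\Omega$ or on Dirichlet eigenvalues.

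By \eqref{Btilde} and Lemma \ref{lem:trace}, $\|\wB_1-\wB_2\|\le C\eps^{1/4}$. By \eqref{AHNid}, $t:=\|\wA_1^2-\wA_2^2\|\le C\eps^{1/4}$. We have $\wA_1^2\le(|\wA_2|+\sqrt t)^2$, and the same with the indices exchanged. Since the square root is operator monotone,
\[
 \bigl\||\wA_1|-|\wA_2|\bigr\|\le\sqrt t\le C\eps^{1/8}.
\]
By Lemma \ref{lem:garding}, the quadratic form of $\wA_j$ is nonnegative on $\{g:\cM g\in X_0\}$, a subspace of codimension at most $r$. So $|\wA_j|-\wA_j$ has rank at most $r$. It follows that $Z_2-Z_1$ lies within $C\eps^{1/8}$ of an operator of rank at most $2r$.

Finally, let $f\in L^2$ vanish outside $\Omega$. By \eqref{stone2} and \eqref{RM},
\[
 \langle R_2^+f,\cM h\rangle=\langle f,\cH_2h\rangle+2i\langle\cH_2^*f,Z_2^*h\rangle=\langle S_2\cH_2^*f,h\rangle .
\]
We apply this to $f=qR_1^+\cM g=q\cH_1g$ and use $R_2^+-R_1^+=R_2^+qR_1^+$. The result is
\[
 Z_2-Z_1=S_2\,\cH_2^*q\cH_1 .
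\]
As $S_2$ is unitary, Theorem \ref{thm:rank} follows with $n=\max(2r,1)$.\qed

\subsection{Passage to arbitrary solutions}

Let $\mathcal S_j=\{u\in L^2(B):L_{v_j}u=0\text{ in }B\}$, with the norm of $L^2(B)$. We approximate elements of $\mathcal S_j$ by truncating an expansion in spherical harmonics, in the spirit of \cite{Ste,HH}.

\begin{proposition}\label{prop:form}
Let $0<\eps<e^{-e}$. There is a bounded bilinear form $\cP$ of rank at most $n$ on $\mathcal S_1\times\mathcal S_2$ such that
\begin{equation}\label{form}
 \Bigl|\int qu_1u_2\,dx-\cP(u_1,u_2)\Bigr|\le\eta\,\|u_1\|\,\|u_2\|,\qquad \eta=Ce^{-c\,\ell(\eps)}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\nu=d/2-1$, and let $Y$ be a normalized spherical harmonic of degree $l$. By the Funk--Hecke formula,
\[
 \cH_0Y(x)=c_0(2\pi)^{d/2}i^l(k|x|)^{-\nu}J_{l+\nu}(k|x|)\,Y(x/|x|).
\]
Put $\gamma_l(t)=\|\cH_0Y\|_{L^2(B_t)}>0$. As $l\to\infty$,
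\[
 J_{l+\nu}(s)=\frac{(s/2)^{l+\nu}}{\Gamma(l+\nu+1)}\bigl(1+O(1/l)\bigr)
\]
uniformly for bounded $s$. Hence
\[
 \gamma_l(R)\le C2^{-l}\gamma_l(2R),\qquad \gamma_l(2R)\ge c\,(l+2)^{-Cl}.
\]

For $u\in\mathcal S_j$, the function $u^0=u+R_0^+(v_ju)$ solves the Helmholtz equation in $B$, and $\|u^0\|_{L^2(B)}\le C\|u\|$. Expand $u^0=\sum_l\cH_0Y_l$ with spherical harmonics $Y_l$ of degree $l$. The terms are orthogonal on every ball about the origin. For $N\ge2$ put $g_j(u)=\sum_{l<N}Y_l$, which is linear in $u$. Then, for some $C_1\ge1$,
\[
 \|g_j(u)\|\le N^{C_1N}\|u\|,\qquad \|u^0-\cH_0g_j(u)\|_{L^2(B_R)}\le C2^{-N}\|u\| .
\]
Applying $(I+R_0^+v_j)^{-1}$ gives $\|u-\cH_jg_j(u)\|_{L^2(B_R)}\le C2^{-N}\|u\|$.

Since $v_2$ is real, $\mathcal S_2$ is invariant under conjugation. With $P$ from Theorem \ref{thm:rank}, set
\[
 \cP(u_1,u_2)=\langle Pg_1(u_1),g_2(\overline{u_2})\rangle .
\]
Then \eqref{form} holds with $\eta=C(2^{-N}+N^{2C_1N}\eps^{1/8})$. Choose $N=\lfloor\ell(\eps)/(32C_1)\rfloor$. Since $\ln N\le\ln\ln(1/\eps)$, we have $N^{2C_1N}\le\eps^{-1/16}$, and the stated bound on $\eta$ follows. If this choice gives $N<2$, then $\ell(\eps)$ is bounded and $\cP=0$ will do.
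\end{proof}

The next two sections use the data only through \eqref{form}. In both we fix a real $\chi_0\in C_c^\infty(B_{3R})$ equal to $1$ on $B$, and put $V_j=v_j-k^2\chi_0$. Thus $L_{v_j}=-\Delta+V_j$ in $B$. In proving Theorem \ref{thm:stab} we may assume that $\ell(\eps)$ is large, since $\|q\|_2\le C$.

\section{Derivation of uniqueness and stability for $d\ge3$}\label{sec:high}

\subsection{Exponentially growing solutions}

We use the solutions of Sylvester and Uhlmann \cite{SU}, constructed by H\"ahner's periodic method \cite{Hah}. As in \cite{Nov11}, their remainders are estimated on the Fourier side. Write $f\prec F$ if $|\hat f|\le\hat F$, and define $f^\sharp$ by $\widehat{f^\sharp}=|\hat f|$. The functions $f$ and $f^\sharp$ have the same $H^s$ norms, and the relation $\prec$ is preserved under sums and products.

For an orthonormal triple $(e_1,e_2,e_3)$ in $\R^d$ and $\tau>0$ put
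\[
 e(s)=e_2\cos s+e_3\sin s,\qquad \zeta(s)=\tau\,(e(s)+ie_1),
\]
so that $\zeta(s)\cdot\zeta(s)=0$.

\begin{lemma}\label{lem:cgo}
There is $T_0$ such that for $\tau\ge T\ge T_0$ there are solutions
\[
 u_1^s=e^{i\zeta(s)\cdot x}(1+r_1^s)\in\mathcal S_1,\qquad u_2^s=e^{-i\zeta(s)\cdot x}(1+r_2^s)\in\mathcal S_2,
\]
where $r_j^s\in L^2(\R^d)$ is continuous in $s$ and $\|r_j^s\|_2\le C/\tau$. If $v_j\in\cV_M^m$ with $m>d/2$, then moreover $r_j^s\prec W_j$, where $\|W_j\|_{H^m}\le C/T$ and $W_j$ is independent of $s$, of $\tau$ and of the triple.
\end{lemma}

\begin{proof}
Let $a(\xi)=|\xi|^2\pm2\zeta(s)\cdot\xi$, with the upper sign for $j=1$. We have to solve $a(D)r=-V_j(1+r)$ in $B$, where $D=-i\nabla$.

Let $\Lambda$ be the lattice generated by an orthonormal basis containing $e_1$. Put $L=7R$ and $\Lambda'=\frac{2\pi}L(\Lambda+\frac12e_1)$. On $\Lambda'$ we have $|a|\ge|\Im a|\ge2\pi\tau/L$. Fix $\chi_1\in C_c^\infty(B_L)$ equal to $1$ on $B_{6R}$, and define the distribution
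\[
 E=\chi_1(x)\,L^{-d}\sum_{\xi\in\Lambda'}\frac{e^{i\xi\cdot x}}{a(\xi)} .
\]
Poisson's summation formula gives $a(D)E=\delta_0$ in $B_{6R}$. Hence $a(D)(E*f)=f$ in $B$ for $f$ supported in $B_{3R}$. Since $\hat\chi_1$ decays rapidly, $\|\hat E\|_\infty\le C'/\tau$ with $C'$ independent of $s$ and of the triple. Also $\hat E\in L^\infty$ depends continuously on $s$.

Put $\mathcal Kf=-E*(V_jf)$ and $r_j^s=\sum_{l\ge1}\mathcal K^l1$. For large $\tau$ the series converges in $L^2$ and gives the first assertion. By induction,
\[
 r_j^s\prec W_j:=\sum_{l\ge1}\bigl(C'V_j^\sharp/T\bigr)^l .
\]
For $m>d/2$ the space $H^m$ is an algebra, so $\|W_j\|_{H^m}\le C/T$ for large $T$.
\end{proof}

Set $r^{s,t}=r_1^s+r_2^t+r_1^sr_2^t$. Then
\begin{equation}\label{kernel}
 \int qu_1^su_2^t\,dx=\hat q\bigl(\lambda e'(\beta)\bigr)+\widehat{qr^{s,t}}\bigl(\lambda e'(\beta)\bigr),
 \qquad \beta=\frac{s+t}2,\quad \lambda=2\tau\sin\frac{t-s}2,
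\end{equation}
because $\tau(e(t)-e(s))=\lambda e'(\beta)$.

\subsection{Almost orthogonality of different scales}

Let $I=[-\pi/4,\pi/4]$ and $I'=[-\pi/8,\pi/8]$. For $F\in L^2(I\times\R)$ let $K_\tau F$ be the integral operator in $L^2(I)$ with kernel $\sqrt\tau\,F(\beta,\lambda)$, where $\beta,\lambda$ are the functions of $(s,t)$ in \eqref{kernel}.

With $\vartheta_\tau(\lambda)=\arcsin(\lambda/2\tau)$ we have $s=\beta-\vartheta_\tau$ and $t=\beta+\vartheta_\tau$. The square $I\times I$ corresponds to the set $Q_\tau=\{|\beta|+|\vartheta_\tau(\lambda)|\le\pi/4\}$, which contains $I'\times[-\tau/2,\tau/2]$. On $Q_\tau$,
\[
 \tau\,ds\,dt=\frac{d\beta\,d\lambda}{\cos\vartheta_\tau},\qquad 1\le\frac1{\cos\vartheta_\tau}\le\sqrt2 .
\]
The Hilbert--Schmidt norm therefore satisfies
\begin{equation}\label{HS}
 \|F\|^2_{L^2(I'\times[-\tau/2,\tau/2])}\le\|K_\tau F\|_{\HS}^2\le\sqrt2\,\|F\|^2_{L^2(I\times\R)} .
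\end{equation}
For a single $\tau$, the operator $K_\tau F$ may well have rank one. The next lemma shows that it cannot be close to low rank at many dyadic scales at once.

\begin{lemma}\label{lem:ortho}
There is an absolute constant $C_0$ such that for all $T>0$ and $\tau_l=2^lT$ the operator norms satisfy
\[
 \sum_{l\ge1}\|K_{\tau_l}F\|^2\le C_0\|F\|^2_{L^2(I\times\R)} .
\]
\end{lemma}

\begin{proof}
Let $a_l,b_l$ be unit vectors of $L^2(I)$, extended by zero, and write $\vartheta_l=\vartheta_{\tau_l}$. The integral of the kernel of $K_{\tau_l}F$ against $a_l(s)b_l(t)$ equals $\iint Ff_l\,d\beta\,d\lambda$, where
\[
 f_l=\frac{a_l(\beta-\vartheta_l)\,b_l(\beta+\vartheta_l)}{\sqrt{\tau_l}\,\cos\vartheta_l}\ \text{ on }Q_{\tau_l},\qquad f_l=0\ \text{ elsewhere}.
\]
We have $\|f_l\|_2^2\le\sqrt2$. Let $l'>l$. For $|\lambda|\le\sqrt2\,\tau_l$,
\[
 \frac{d}{d\lambda}(\vartheta_l-\vartheta_{l'})\ge\frac1{2\tau_l}-\frac1{\sqrt2\,\tau_{l'}}\ge\frac1{7\tau_l}.
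\]
So on this strip the map $(\beta,\lambda)\mapsto(\beta-\vartheta_l,\beta-\vartheta_{l'})$ is injective, with Jacobian at least $1/(7\tau_l)$ in modulus. Integrating over the strip, we get
\[
 \iint|a_l(\beta-\vartheta_l)|^2\,|a_{l'}(\beta-\vartheta_{l'})|^2\,d\beta\,d\lambda\le7\tau_l .
\]
The same bound holds for $b_l,b_{l'}$. We now apply the Cauchy--Schwarz inequality, grouping $a_l$ with $a_{l'}$ and $b_l$ with $b_{l'}$:
\[
 |\langle f_l,f_{l'}\rangle|\le2(\tau_l\tau_{l'})^{-1/2}\cdot7\tau_l=14\cdot2^{-(l'-l)/2}.
\]
By Schur's test, the Gram matrix of $(f_l)$ has norm at most an absolute constant $C_0$. Hence $\sum_l|\iint Ff_l|^2\le C_0\|F\|^2$. It remains to take the supremum over all $a_l,b_l$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:unique} and \ref{thm:stab} for $d\ge3$}

Fix an integer $p\ge4nC_0$. Let $T\ge\max(T_0,1)$ and $\tau_l=2^lT$ for $1\le l\le p$. For a given triple put $F(\beta,\lambda)=\hat q(\lambda e'(\beta))$.

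Let $P_l$ be the operator in $L^2(I)$ with kernel $\sqrt{\tau_l}\,\cP(u_1^s,u_2^t)$, the solutions being taken at $\tau=\tau_l$. Its rank is at most $n$. Since $\|u_j^s\|\le Ce^{2R\tau}$, formulas \eqref{form} and \eqref{kernel} give
\[
 \|K_{\tau_l}F-P_l\|_{\HS}^2\le2\mathcal R_l+Ce^{CT}\eta^2,\qquad
 \mathcal R_l:=\tau_l\iint_{I\times I}\bigl|\widehat{qr^{s,t}}(\lambda e'(\beta))\bigr|^2ds\,dt .
\]
If $\Pi$ is the orthogonal projection onto the range of $P_l$, then any Hilbert--Schmidt operator $K$ satisfies
\[
 \|K\|_{\HS}^2=\|\Pi K\|_{\HS}^2+\|(1-\Pi)(K-P_l)\|_{\HS}^2\le n\|K\|^2+\|K-P_l\|_{\HS}^2 .
\]
We take $K=K_{\tau_l}F$, sum over $l$, and use \eqref{HS} and Lemma \ref{lem:ortho}. This yields
\begin{equation}\label{oneframe}
 p\,\|F\|^2_{L^2(I'\times[-T,T])}\le nC_0\|F\|^2_{L^2(I\times\R)}+2\sum_{l=1}^p\mathcal R_l+Ce^{CT}\eta^2 .
\end{equation}

Next we average over all triples with the rotation invariant probability measure. For each $\beta$, the vector $e'(\beta)$ is then uniformly distributed on $S^{d-1}$. Put $\sigma=(d-1)/2$ and
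\[
 \cN(f)^2=\frac1{|S^{d-1}|}\int_\R\int_{S^{d-1}}|\hat f(\lambda\theta)|^2\,ds(\theta)\,d\lambda
 =\frac2{|S^{d-1}|}\int_{\R^d}\frac{|\hat f(\xi)|^2}{|\xi|^{2\sigma}}\,d\xi .
\]
Then
\begin{equation}\label{Nequiv}
 c\|f\|_{H^{-\sigma}}\le\cN(f)\le C\Bigl(\|f\|_{H^{-\sigma}}+\sup_{|\xi|\le1}|\hat f(\xi)|\Bigr),
\end{equation}
and in particular $\cN(q)<\infty$.

Suppose that $\|q\|_{H^m}\le C$, where we now allow $m=0$. The region $|\xi|>T$ contributes at most $CT^{-2\sigma-2m}$ to $\cN(q)^2$. So the mean of the left-hand side of \eqref{oneframe} is at least $\frac\pi4p\,\cN(q)^2-CT^{-2\sigma-2m}$. The mean of the first term on the right is $\frac\pi2nC_0\,\cN(q)^2\le\frac\pi8p\,\cN(q)^2$. Hence, if all $\mathcal R_l$ are bounded by a measurable function of the triple with mean $\mathcal R$, then
\begin{equation}\label{master}
 \cN(q)^2\le C\bigl(T^{-2\sigma-2m}+\mathcal R+e^{CT}\eta^2\bigr).
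\end{equation}
We choose $T=c'\ell(\eps)$ with $c'>0$ so small that $e^{CT}\eta^2\le Ce^{-c\ell(\eps)}$.

\emph{Bounded potentials.} Lemma \ref{lem:cgo} gives $\|qr^{s,t}\|_1\le C/\tau_l$, so we can take $\mathcal R=C/T$. Then \eqref{master} with $m=0$ shows that
\[
 \|q\|_{H^{-\sigma}}\le C\ell(\eps)^{-1/2}.
\]
If $\cD(v_1,v_2)=0$, we let $\eps\to0$ and obtain $q=0$. This proves Theorem \ref{thm:unique}. The interpolation inequality
\begin{equation}\label{interp}
 \|q\|_2\le\|q\|_{H^{-\sigma}}^{m/(m+\sigma)}\,\|q\|_{H^m}^{\sigma/(m+\sigma)}
\end{equation}
gives the first part of Theorem \ref{thm:stab}, with $\alpha=m/(2m+d-1)$.

\emph{The case $m>d/2$.} Now $qr^{s,t}\prec q^\sharp W$, where $W=W_1+W_2+W_1W_2$ satisfies $\|W\|_{H^m}\le C/T$. The same change of variables as in \eqref{HS} gives
\[
 \mathcal R_l\le\sqrt2\iint_{I\times\R}\bigl|\widehat{q^\sharp W}(\lambda e'(\beta))\bigr|^2d\beta\,d\lambda .
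\]
Since $W$ does not depend on the triple, we can take $\mathcal R=C\,\cN(q^\sharp W)^2$.

Because $0\le\sigma\le m$ and $m>d/2$, multiplication by $W$ has norm at most $C\|W\|_{H^m}$ in $H^\sigma$, and by duality in $H^{-\sigma}$. Also, for $|\xi|\le1$,
\[
 |\widehat{q^\sharp W}(\xi)|\le\|q^\sharp\|_{H^{-\sigma}}\|We^{-i\xi\cdot x}\|_{H^\sigma}\le CT^{-1}\|q\|_{H^{-\sigma}} .
\]
By \eqref{Nequiv} it follows that $\mathcal R\le CT^{-2}\cN(q)^2$. For large $T$ this term is absorbed by the left-hand side of \eqref{master}. We obtain $\|q\|_{H^{-\sigma}}\le C\ell(\eps)^{-\sigma-m}$, and \eqref{interp} gives $\|q\|_2\le C\ell(\eps)^{-m}$.\qed

\section{Derivation of uniqueness and stability for $d=2$}\label{sec:plane}

We use Bukhgeim's method \cite{Bukh}. Phases with several critical points appear in \cite{IUY,GT}, and averaging over a parameter of the phase is used for rough potentials in \cite{BIY}. Here we place $n+1$ critical points at the vertices of a small regular polygon. The rank condition will force $q$ to be small at one of the vertices.

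Identify $\R^2$ with $\mathbb C$, so that $\Delta=4\partial\bar\partial$. Let $p=n+1$ and
\[
 0<h\le\tfrac12,\qquad z_0\in B_{R+2},\qquad h\le|b|\le2h,\qquad 0<\delta\le1,\qquad\tau\ge1 .
\]
In this section $X\lesssim Y$ means $X\le Ch^{-C}Y$, with $C$ independent of all these parameters. Put
\[
 \Phi(z)=\frac{(z-z_0)^{p+1}}{p+1}-b^p(z-z_0),\qquad \phi=\Phi+\overline\Phi .
\]
The critical set $\cZ$ of $\Phi$ consists of the points $z_l=z_0+be^{2\pi il/p}\in B$, $1\le l\le p$. We have
\begin{equation}\label{phase}
 |\Phi''(z_l)|=p|b|^{p-1},\qquad |\Phi'(z)|\ge ch^{p-1}\dist(z,\cZ).
\end{equation}

For $G\in C_c^\infty(B_{4R})$ the method of stationary phase gives
\begin{equation}\label{stat}
 \Bigl|\tau\int e^{i\tau\phi}G\,dx-\frac{\pi}{p|b|^{p-1}}\sum_{l=1}^pe^{i\tau\phi(z_l)}G(z_l)\Bigr|\lesssim\tau^{-1}\|G\|_{C^4}.
\end{equation}
To check the dependence on $h$, split $G$ with cutoffs at distance $ch$ from the points $z_l$. Near $z_l$ the substitution $z=z_0+by$ produces the large parameter $\tau|b|^{p+1}$ and a compact family of nondegenerate phases, indexed by $\arg b$. There \cite[Theorem 7.7.5]{Hor} applies uniformly. On the remaining part $|\Phi'|\ge ch^p$, and one integrates by parts twice.

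\subsection{Solutions with prescribed amplitudes}

Let $\cC$ and $\overline\cC$ denote convolution with $1/(\pi z)$ and $1/(\pi\bar z)$. They invert $\bar\partial$ and $\partial$ on compactly supported distributions. Put $D=B_{3R}$ and fix $\chi\in C_c^\infty(B_{4R})$ equal to $1$ on $D$.

For $F\in L^4(D)$, extended by zero, $\cC F$ belongs to $W^{1,4}(B_{4R})\subset C^{1/2}(\overline{B_{4R}})$. Let $\pi_F$ be the polynomial in $z$ of degree less than $p$ that agrees with $\cC F$ on $\cZ$. Define
\[
 \cQ F=\chi\,(\cC F-\pi_F),\qquad
 \cT_\tau F=\tfrac14e^{-i\tau\phi}\,\overline\cC\bigl(e^{i\tau\phi}\cQ F\bigr).
\]
Then $\cQ F$ vanishes on $\cZ$, $\|\cQ F\|_{W^{1,4}}\lesssim\|F\|_4$, and
\begin{equation}\label{Tsolves}
 \Delta\bigl(e^{i\tau\Phi}\cT_\tau F\bigr)=\bar\partial\bigl(e^{i\tau\Phi}\cQ F\bigr)=e^{i\tau\Phi}F\quad\text{in }D .
\end{equation}

\begin{lemma}\label{lem:T}
We have
\[
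 \|\cT_{\pm\tau}F\|_{L^2(D)}\lesssim\tau^{-1}\|F\|_4,\qquad \|\cT_{\pm\tau}F\|_{L^4(D)}\lesssim\tau^{-5/6}\|F\|_4 .
\]
\end{lemma}

\begin{proof}
Let $G=\cQ F$, so that $|G(z)|\lesssim\|F\|_4\dist(z,\cZ)^{1/2}$. By \eqref{phase} and H\"older's inequality, both $\nabla G/\Phi'$ and $G\Phi''/\Phi'^2$ have $L^{5/4}$ norm $\lesssim\|F\|_4$. The singularities of $G/\Phi'$ are of order at most $\dist(z,\cZ)^{-1/2}$, so they produce no point masses in its gradient. Thus $\|G/\Phi'\|_{W^{1,5/4}}\lesssim\|F\|_4$. Since $\partial\phi=\Phi'$,
\[
 i\tau\,\overline\cC(e^{i\tau\phi}G)=e^{i\tau\phi}G/\Phi'-\overline\cC\bigl(e^{i\tau\phi}\partial(G/\Phi')\bigr).
\]
Now $W^{1,5/4}\subset L^{10/3}$, and $\overline\cC\colon L^{5/4}\to L^{10/3}$ is bounded by the Hardy--Littlewood--Sobolev inequality. Hence $\|\cT_\tau F\|_{10/3}\lesssim\tau^{-1}\|F\|_4$, which implies the first estimate. Interpolation with the trivial bound $\|\cT_\tau F\|_\infty\lesssim\|F\|_4$ gives the second. The sign of $\tau$ plays no role.
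\end{proof}

Let $A_\mu=(z-z_0)^\mu$ for $0\le\mu<p$. If $\tau\ge Ch^{-C}$, Neumann series in $L^4(D)$ solve the equations
\[
 r_{1,\mu}=\cT_\tau\bigl(V_1(A_\mu+r_{1,\mu})\bigr),\qquad r_{2,\mu}=\cT_{-\tau}\bigl(V_2(A_\mu+r_{2,\mu})\bigr),
\]
with $\|r_{j,\mu}\|_4\le C$. By Lemma \ref{lem:T}, $\|r_{j,\mu}\|_4\lesssim\tau^{-5/6}$ and, with norms taken on $D$,
\begin{equation}\label{rem2}
 \|r_{j,\mu}\|_2\lesssim\tau^{-1},\qquad
 \|r_{1,\mu}-\cT_\tau(V_1A_\mu)\|_2+\|r_{2,\mu}-\cT_{-\tau}(V_2A_\mu)\|_2\lesssim\tau^{-11/6}.
\end{equation}
By \eqref{Tsolves}, and since $V_2$ is real,
\[
 u_{1,\mu}=e^{i\tau\Phi}(A_\mu+r_{1,\mu})\in\mathcal S_1,\qquad
 u_{2,\mu}=e^{i\tau\overline\Phi}\,\overline{(A_\mu+r_{2,\mu})}\in\mathcal S_2 .
\]
These solutions have norm at most $Ce^{C\tau}$.

\subsection{Proof of Theorems \ref{thm:unique} and \ref{thm:stab} for $d=2$}

Let
\[
 \varpi(t)=\sum_{j=1,2}\ \sup_{|y|\le t}\|v_j(\cdot+y)-v_j\|_2 .
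\]
This function is bounded by $C$ and tends to $0$ as $t\to0$. Let $v_j^\delta$ be the standard mollification of $v_j$ at scale $\delta$, and put $q^\delta=v_1^\delta-v_2^\delta$ and $V_j^\delta=v_j^\delta-k^2\chi_0$. Then
\[
 \|q-q^\delta\|_2\le\varpi(\delta),\qquad \|V_j-V_j^\delta\|_4\le C\varpi(\delta)^{1/2}.
\]
We study the $p\times p$ matrix $\mathsf M$ with entries
\[
 \mathsf M_{\mu\nu}=\tau\int qu_{1,\mu}u_{2,\nu}\,dx=\tau\int qe^{i\tau\phi}(A_\mu+r_{1,\mu})\overline{(A_\nu+r_{2,\nu})}\,dx .
\]

\emph{Step 1: the remainders.} By \eqref{rem2}, the term containing both remainders is $\lesssim\tau^{-1}$. In the term containing only $r_{1,\mu}$, replace $r_{1,\mu}$ by $\cT_\tau(V_1A_\mu)$, and then $q,V_1$ by $q^\delta,V_1^\delta$. By \eqref{rem2} and Lemma \ref{lem:T}, the error is $\lesssim\tau^{-5/6}+\varpi(\delta)^{1/2}$. By Fubini's theorem, the resulting expression equals
\[
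 -\frac\tau4\int e^{i\tau\phi}\,\overline\cC\bigl(q^\delta\overline{A_\nu}\bigr)\,\cQ\bigl(V_1^\delta A_\mu\bigr)\,dx .
\]
The amplitude here lies in $C_c^\infty(B_{4R})$, vanishes on $\cZ$, and has $C^4$ norm $\lesssim\delta^{-4}$. By \eqref{stat} the expression is $\lesssim\delta^{-4}\tau^{-1}$. The term containing only $r_{2,\nu}$ is the complex conjugate of a term of the same form with $-\tau$ and $V_2$, and obeys the same bounds.

\emph{Step 2: the main term.} To its part with $q^\delta$ we apply \eqref{stat}. The other part is
\[
 \mathsf E_{\mu\nu}(z_0,b)=\tau\int(q-q^\delta)A_\mu\overline{A_\nu}\,e^{i\tau\phi}dx=\tau e^{2i\tau\Re(az_0)}\hat F(2\tau\bar a),\qquad a=b^p,
\]
where
\[
 F=(q-q^\delta)A_\mu\overline{A_\nu}\exp\Bigl(\tfrac{2i\tau}{p+1}\Re\bigl[(z-z_0)^{p+1}\bigr]\Bigr)
\]
does not depend on $b$. By Plancherel's theorem, the $L^2$ norm of $\mathsf E_{\mu\nu}$ with respect to $a\in\mathbb C$ is $\pi\|F\|_2\le C\varpi(\delta)$. The map $b\mapsto b^p$ is $p$-to-one with Jacobian $p^2|b|^{2p-2}$. So for each $z_0$,
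\begin{equation}\label{Emean}
 \text{the mean of }\|\mathsf E(z_0,b)\|^2\text{ over }h\le|b|\le2h\ \text{ is }\ \lesssim\varpi(\delta)^2 .
\end{equation}

\emph{Step 3: the rank condition.} Let $\mathsf V$ be the Vandermonde matrix with entries $\mathsf V_{\mu l}=(z_l-z_0)^\mu$, so that $\|\mathsf V^{-1}\|\lesssim1$. Put
\[
 \mathsf M_0=\frac\pi{p|b|^{p-1}}\,\mathsf V\operatorname{diag}\bigl(e^{i\tau\phi(z_l)}q^\delta(z_l)\bigr)\mathsf V^* .
\]
Steps 1 and 2 show that $\|\mathsf M-\mathsf M_0-\mathsf E\|\lesssim\varpi(\delta)^{1/2}+\delta^{-4}\tau^{-5/6}$.

By \eqref{form}, $\mathsf M$ lies within $Ce^{C\tau}\eta$ of the matrix with entries $\tau\cP(u_{1,\mu},u_{2,\nu})$. That matrix is singular, because $p>n$. This bounds the smallest singular value of $\mathsf M_0$, and we obtain
\[
 \min_l|q^\delta(z_l)|\lesssim\|\mathsf E(z_0,b)\|+\varpi(\delta)^{1/2}+\delta^{-4}\tau^{-5/6}+e^{C\tau}\eta .
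\]

\emph{Step 4: averaging.} Since $z_p=z_0+b$,
\[
 |q^\delta(z_0+b)|\le\min_l|q^\delta(z_l)|+\sum_{l=1}^p\bigl|q^\delta(z_0+be^{2\pi il/p})-q^\delta(z_0+b)\bigr| .
\]
Take the $L^2$ norm over $z_0\in B_{R+2}$ and the quadratic mean over $b$. As $q^\delta$ is supported in $B_{R+1}$, the left-hand side gives $\|q^\delta\|_2$. The sum contributes at most $p\,\varpi(4h)$. With Step 3 and \eqref{Emean}, we find a constant $C_2$ such that
\begin{equation}\label{master2}
 \|q\|_2\le p\,\varpi(4h)+C_2h^{-C_2}\bigl(\varpi(\delta)^{1/2}+\delta^{-4}\tau^{-5/6}+e^{C_2\tau}\eta\bigr)
\end{equation}
whenever $\tau\ge C_2h^{-C_2}$.

If $\cD(v_1,v_2)=0$, let successively $\eps\to0$, $\tau\to\infty$, $\delta\to0$ and $h\to0$ in \eqref{master2}. This gives $q=0$ and proves Theorem \ref{thm:unique}.

If $v_j\in\cV_M^m$, then $\varpi(t)\le Ct^{m'}$ with $m'=\min(m,1)$. Take $\tau=c'\ell(\eps)$ with $c'$ so small that $e^{C_2\tau}\eta\le Ce^{-c\ell(\eps)}$. Take $\delta=\tau^{-1/12}$ and $h=\tau^{-m'/(48C_2)}$. For large $\ell(\eps)$ these choices are admissible, and \eqref{master2} is bounded by a negative power of $\ell(\eps)$. This proves the first part of Theorem \ref{thm:stab}.\qed

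\begin{remark}
The argument applies to any real bounded potentials for which \eqref{form} holds with $\eta=0$ and some finite $n$. Hence two distinct real bounded potentials on a planar Lipschitz domain have Dirichlet-to-Neumann maps whose difference has infinite rank, whenever these maps are defined. This is the planar counterpart of \cite[Theorem D(i)]{ASS} for real potentials.
\end{remark}

\section{Optimality of the stability estimate}\label{sec:opt}

We prove Theorem \ref{thm:opt}. As in Mandache's work \cite{Man}, the point is that high harmonics barely reach the potential. We replace his entropy count by the Borsuk--Ulam theorem, a device familiar from the theory of widths.

After a translation, and enlarging $R$, we may assume that $\overline{B_a}\subset\Omega$ for some $a>0$. Fix a real nonzero $\varphi\in C_c^\infty((0,1))$. For $N\ge1$ let $\mathcal F_N$ be the real span of the radial functions
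\[
 \varphi\bigl((2N+1)(2|x|/a-1)-j\bigr),\qquad 0\le j\le2N .
\]
They have disjoint supports in the shell $a/2<|x|<a$, so $\dim\mathcal F_N=2N+1$. Disjointness also gives
\[
 \|v\|_{H^m}\le CN^m\|v\|_2,\qquad v\in\mathcal F_N,
\]
first for integer $m$ and then for all $m>0$ by interpolation. Since $H^m\subset L^\infty$, the sphere
\[
 \Sigma_N=\{v\in\mathcal F_N:\|v\|_2=c_1N^{-m}\}
\]
lies in $\cV_M^m$ if $c_1$ is small enough, independently of $N$.

Let $v\in\Sigma_N$, let $Y$ be a spherical harmonic of degree $l$, and let $\nu=d/2-1$. Separation of variables gives
\[
 \cH_vY=\cH_0Y+t_l(v)\,|x|^{-\nu}H^{(1)}_{l+\nu}(k|x|)\,Y(x/|x|),\qquad|x|\ge a,
\]
where $t_l(v)\in\mathbb C$ is independent of $Y$ and continuous in $v$. The map
\[
 v\mapsto\bigl(t_l(v)-t_l(-v)\bigr)_{0\le l<N}
\]
is continuous and odd from the $2N$-dimensional sphere $\Sigma_N$ to $\mathbb C^N\cong\R^{2N}$. By the Borsuk--Ulam theorem it has a zero $v$. For this potential, $\cH_vY=\cH_{-v}Y$ on $\partial\Omega$ whenever $Y$ has degree less than $N$.

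A normalized harmonic $Y$ of degree $l$ is orthogonal to all polynomials of lower degree. Taylor's formula for $e^{ik\theta\cdot x}$ therefore gives $|\cH_0Y|\le C(kR)^l/l!$ on $B_R$. By Lemma \ref{lem:res}, the same bound holds for $\|\cH_{\pm v}Y\|_{L^2(B_R)}$. It also holds for $|\cH_{\pm v}Y|$ on $\partial\Omega$, because $\cH_{\pm v}Y=\cH_0Y\mp R_0^+(v\cH_{\pm v}Y)$ and $G_0^+$ is bounded on $\partial\Omega\times B_a$.

By \eqref{stone} and Parseval's identity,
\[
 \Im G^+_{\pm v}(x,y)=\sum_Y\cH_{\pm v}Y(x)\,\overline{\cH_{\pm v}Y(y)},
\]
where $Y$ runs through an orthonormal basis of spherical harmonics. The terms of degree less than $N$ cancel in the difference. Thus, for large $N$,
\[
 \cD(v,-v)\le C\sum_{l\ge N}(l+1)^d\,\frac{(kR)^{2l}}{(l!)^2}\le N^{-N}.
\]
For small $\eps$ take $N=\lceil2\ell(\eps)\rceil$. Then $N\ln N\ge\ln(1/\eps)$, so $\cD(v,-v)\le\eps$. On the other hand, $\|v-(-v)\|_2=2c_1N^{-m}\ge c\,\ell(\eps)^{-m}$. Theorem \ref{thm:opt} is proved.\qed

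\section{Conclusions}

In a medium without absorption, the imaginary part of the Green function on one enclosing surface and at one frequency determines the potential, in every dimension $d\ge2$. The locality and the spectral hypotheses in the uniqueness theorems of \cite{AHN1} can all be dropped. For $d\ge3$ and $m>d/2$, the worst-case reconstruction error on $\cV_M^m$ at noise level $\eps$ is of exact order $\ell(\eps)^{-m}$.

Some questions are not settled here. For $d=2$, and for $d\ge3$ with $m\le d/2$, we obtain a logarithmic estimate but not the best exponent. The identity \eqref{AHNid} needs a real potential, so absorption is not covered by our one-surface results. Data on part of the boundary are treated only for analytic boundaries.

\end{document}
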